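\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of scattering for a derivative NLS]
{A short proof of well-posedness and scattering for a derivative nonlinear
Schr\"odinger equation at the scaling critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirayama proved that the equation $(i\p_t+\Delta)u=\p_k(\overline{u}^m)$ on $\R^d$,
with $d\ge1$ and $m\ge3$, is globally well-posed for small data in the scaling
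critical Sobolev space, and that the solutions scatter. We give a short proof of
the full theorem. Each factor $\overline{u}$ is extended to complex time by the heat
flow. The lost derivative is then recovered from the ordinary Leibniz rule and the
energy identity for the heat equation. The only dispersive input is the linear,
non-endpoint Strichartz estimate.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
This paper concerns the initial value problem
\begin{equation}\label{eq}
\begin{cases}
Lu:=(i\p_t+\Delta)u=\p_k(\overline{u}^m),& (t,x)\in(0,\infty)\times\R^d,\\
u(0,x)=u_0(x),& x\in\R^d,
\end{cases}
\end{equation}
for a complex-valued function $u$. Here $m\ge2$ is an integer and $\p_k$ is one of
the spatial partial derivatives. The rescaling
$u\mapsto\lambda^{1/(m-1)}u(\lambda^2t,\lambda x)$ preserves the equation and singles
out the Sobolev exponent
\[
s_c=\frac d2-\frac1{m-1}.
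\]
Our purpose is to give a short proof of Hirayama's small data theorem \cite{Hi15}
at this regularity.

We begin with related problems. A derivative in the nonlinearity may destroy
well-posedness, as Christ \cite{Ch} showed for $u\p_xu$. Positive results compensate
for it by local smoothing \cite{KPV98}, by a gauge transform \cite{Tak99}, or by
the absence of resonances. The last property can be exploited through the normal
forms of Shatah \cite{Sh85}; for Schr\"odinger equations with derivatives see, for
example, Cohn \cite{Co92} and Oh and Stefanov \cite{OS}.

For (\ref{eq}) itself, Gr\"unrock \cite{Gr} obtained local well-posedness in $H^s$
for $s>s_c$ when $m+d\ge4$. Hirayama reached $s=s_c$, first for $m=2$, $d\ge2$ in
\cite{Hi14} (see also \cite{KTV14} for $m=d=2$) and then for $m\ge3$, $d\ge1$ in
\cite{Hi15}. Hirayama and Okamoto went on to study fourth order analogues
\cite{HO1} and random data \cite{HO2}. The proof in \cite{Hi15} is the closest
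earlier work and the simplest proof known to us. It establishes a multilinear
refinement of the Strichartz estimate in $X^{0,b}$, transfers it to $U^2$, and
passes to $V^2$ by the interpolation theorem of Hadac, Herr and Koch \cite{HHK09}.
It then uses the duality between $U^2$ and $V^2$, and distinguishes cases according
to the frequencies and modulations of $m+1$ functions.

We now state the results of \cite{Hi15} which we reprove. The spaces $\dot Z^s$ and
$Z^s$ of functions on $[0,\infty)$ are recalled in Definition~\ref{defZ}, and
$B_r(E)$ denotes the closed ball of radius $r$ about the origin of $E$.

\begin{thm}\label{main}
Let $d\ge1$ and $m\ge3$, and let $(H,Z)$ be one of the pairs
\[
\text{\rm (i) }\ (\dot H^{s},\dot Z^{s})\ \text{ with } s=s_c,\qquad
\text{\rm (ii) }\ (H^s,Z^s)\ \text{ with } s\ge s_c .
\]
If $r>0$ is sufficiently small, then for each $u_0\in B_r(H)$ the problem
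{\rm(\ref{eq})} has exactly one solution $u$ in
$B_{2r}(Z)\subset C([0,\infty);H)$. The map $u_0\mapsto u$ is Lipschitz from
$B_r(H)$ to $Z$.
\end{thm}

\begin{rem}\label{reverse}
The equation is invariant under $u(t)\mapsto\overline{u(-t)}$, so the same result
holds for negative times. The solution is thus defined on all of $\R$.
\end{rem}

\begin{cor}\label{scat}
In both cases of Theorem~\ref{main}, for each $u_0\in B_r(H)$ there are
$u_\pm\in H$ such that $\|u(t)-e^{it\Delta}u_\pm\|_H\to0$ as $t\to\pm\infty$.
\end{cor}

Our main tool is the identity
\begin{equation}\label{CR}
D\big(e^{\sigma\Delta}\overline{u(t)}\big)=e^{\sigma\Delta}\overline{Lu(t)},
\qquad D:=\p_\sigma-i\p_t,\quad\sigma>0 .
\end{equation}
It replaces the second order operator $L$ by a Cauchy--Riemann operator, which obeys
the Leibniz rule. Hence $G=(e^{\sigma\Delta}\overline u)^m$ is an extension of
$\overline u^m$ for which $DG$ is controlled by $Lu$. The propagator
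$e^{(\sigma-it)\Delta}$ is annihilated by the same operator $D$. We can therefore
move the Duhamel integral into the region $\sigma>0$, where the propagator is
smoothing. No multilinear Strichartz refinement, duality theorem, interpolation
theorem or modulation decomposition is needed, and all frequency interactions are
treated at once. Apart from textbook facts such as the Sobolev and Bernstein
inequalities, we quote only Proposition~\ref{Str}.

The argument is a version of Shatah's normal form. It rests on the same
non-resonance as \cite{Gr,Hi15}, namely the positivity of
$\Omega=|\xi_1+\dots+\xi_m|^2+\sum_j|\xi_j|^2$, with $1/\Omega$ written as
$\int_0^\infty e^{-\sigma\Omega}d\sigma$. Extending the factors of a product to a
half-space is a familiar device for commutator estimates; see \cite{LS20}. The
lemmas of Section~\ref{spaces} are variants of known facts, which we prove for
completeness. What we believe to be new is the argument of Section~\ref{multi}.

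\medskip
\noindent{\bf Notation.}
The constants in $\lesssim$ may depend on $d$, $m$ and $s$. The letters $N,N'$ range
over $2^{\Z}$. Fix an even, non-negative $\chi\in C_0^\infty((-2,2))$ equal to $1$ on
$[-1,1]$. Let $P_{\le N}$ be the Fourier multiplier with symbol $\chi(|\xi|/N)$, and
let $P_N=P_{\le N}-P_{\le N/2}$. We put
\[
\|f\|_{\dot B^\theta_{q,2}}=\Big(\sum_NN^{2\theta}\|P_Nf\|_{L^q}^2\Big)^{1/2}
\]
and give the Sobolev spaces the equivalent norms
$\|f\|_{\dot H^\theta}=\|f\|_{\dot B^\theta_{2,2}}$ and
$\|f\|_{H^s}=\|f\|_{\dot H^0}+\|f\|_{\dot H^s}$. Since $0\le s_c<d/2$, the Sobolev
inequality realizes $\dot H^{s_c}$ as the space of functions in $L^{d(m-1)}$ with
finite $\dot H^{s_c}$ norm. Norms in $t$ and $\sigma$ are taken over
$\R_+=[0,\infty)$. From now on $d$, $m$, $s$ and $(H,Z)$ are fixed as in
Theorem~\ref{main}. In both cases $H\hookrightarrow\dot H^{s_c}$.

Section~\ref{spaces} collects the properties of the function spaces.
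Section~\ref{multi} contains the multilinear estimate, and Section~\ref{proof}
derives Theorem~\ref{main} and Corollary~\ref{scat} from it.

\section{Function spaces and their properties}\label{spaces}
By a partition we mean a locally finite partition of $\R_+$ into intervals of the
form $[t',t'')$, where $t''=\infty$ is allowed.

\begin{defn}\label{defZ}
An atom is a step function $\sum_J\one_J(t)\phi_J$ on a finite partition, with
$\sum_J\|\phi_J\|_{L^2}^2=1$. The Banach space $U^2$ consists of the sums
$\sum_j\lambda_ja_j$ with atoms $a_j$ and $(\lambda_j)\in\ell^1$. Its norm is the
infimum of $\sum_j|\lambda_j|$ over all such representations. Put
\[
\|u\|_{\dot Z^s}=\Big(\sum_NN^{2s}\|e^{-it\Delta}P_Nu\|_{U^2}^2\Big)^{1/2},
\qquad \|u\|_{Z^s}=\|u\|_{\dot Z^0}+\|u\|_{\dot Z^s}.
\]
The Banach space $Z$ consists of all $u\in C(\R_+;H)$ for which the corresponding
norm is finite.
\end{defn}

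The $U^2$ norm dominates the supremum of the $L^2$ norm, with equality for constant
functions. Hence
\begin{equation}\label{trivial}
\sup_t\|u(t)\|_H\le\|u\|_Z,\qquad \|e^{it\Delta}\phi\|_Z=\|\phi\|_H .
\end{equation}
By truncation and completeness, we also have, for every partition,
\begin{equation}\label{step}
\Big\|\sum_J\one_J\phi_J\Big\|_{U^2}\le\Big(\sum_J\|\phi_J\|_{L^2}^2\Big)^{1/2}.
\end{equation}

\begin{rem}
These are the spaces of \cite{Hi15}. As completeness and data outside $L^2$ require,
membership in $U^2$ is imposed on each dyadic piece. In \cite{Hi15} the spaces are
defined on $\R$, with atoms vanishing near $-\infty$, and are then restricted to
$\R_+$. This gives the same norm. Indeed, restriction does not increase the norm.
Neither does extension by $\one_{[-\tau,0)}e^{it\Delta}u(0)$, which prolongs the
first step of each atom. The averages of these extensions over $\tau=j2^{-n}$,
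$1\le j\le2^n$, have consecutive differences of norm $O(2^{-n/2})$, and they
converge to the continuous extension by $(1+t)_+e^{it\Delta}u(0)$.
\end{rem}

A pair $(p,q)$ is called admissible if $2<p<\infty$, $2\le q\le\infty$ and
$2/p+d/q=d/2$.

\begin{prop}[Strichartz estimate; see \cite{KeT98}]\label{Str}
For every admissible pair $(p,q)$ we have
$\|e^{it\Delta}\phi\|_{L^p_tL^q_x}\le C_{p,d}\|\phi\|_{L^2}$.
\end{prop}

We now fix the admissible pair
\[
p=2(m-1)\ge4,\qquad q=d/s_c ,
\]
where $q=\infty$ if $s_c=0$. Let $M$ be the space of bounded functions on $\R^d$ with
\[
\|g\|_M:=\|g\|_{L^\infty}+\|g\|_{\dot B^s_{q,2}}<\infty .
\]

\begin{lemm}\label{lemM}
We have
\begin{align}
\|fg\|_H&\lesssim\|f\|_H\|g\|_M,\label{prod}\\
\|e^{it\Delta}\phi\|_{L^p_tM}&\lesssim\|\phi\|_H.\label{free}
\end{align}
\end{lemm}

\begin{proof}
The first estimate is the usual paraproduct bound. The inequality
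$\|fg\|_{L^2}\le\|f\|_{L^2}\|g\|_{L^\infty}$ covers $s=0$ and the $L^2$ part of the
$H^s$ norm. For $s>0$, write $g=P_{\le N/8}g+\sum_{N'>N/8}P_{N'}g$. Since
$\frac1{d(m-1)}+\frac1q=\frac12$, H\"older's inequality gives
\[
\|P_N(fg)\|_{L^2}\lesssim\|g\|_{L^\infty}\sum_{N/8\le N'\le8N}\|P_{N'}f\|_{L^2}
+\|f\|_{L^{d(m-1)}}\sum_{N'>N/8}\|P_{N'}g\|_{L^q}.
\]
Multiply by $N^s$ and take the $\ell^2$ norm in $N$. Young's inequality for sequences
and the embedding $H\hookrightarrow L^{d(m-1)}$ yield (\ref{prod}).

By Proposition~\ref{Str} and Minkowski's inequality,
\begin{equation}\label{besov}
\|e^{it\Delta}\phi\|_{L^{\tilde p}_t\dot B^\theta_{\tilde q,2}}
\lesssim\|\phi\|_{\dot H^\theta}
\end{equation}
for each admissible $(\tilde p,\tilde q)$. It remains to bound the
$L^p_tL^\infty_x$ norm, which is also a known estimate
\cite[Proposition~2.1]{GLNY18}. If $q=\infty$, it is Proposition~\ref{Str}.
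Otherwise there is an admissible pair with $\tilde p<p$, and Bernstein's inequality
gives
\[
\|P_Ng\|_{L^\infty}\lesssim\min\Big\{N^{2/p}\|g\|_{\dot H^{s_c}},\
N^{2/p-2/\tilde p}\|g\|_{\dot B^{s_c}_{\tilde q,2}}\Big\}.
\]
Summing the two geometric series, we get
$\|g\|_{L^\infty}^p\lesssim
\|g\|_{\dot H^{s_c}}^{p-\tilde p}\|g\|_{\dot B^{s_c}_{\tilde q,2}}^{\tilde p}$.
Now take $g=e^{it\Delta}\phi$, integrate in $t$ and use (\ref{besov}).
\end{proof}

The next two lemmas are all we need about $U^2$. Both are proved by the step function
approximation behind the embeddings $V^a\hookrightarrow U^b$, $a<b$, of
\cite{KT05,HHK09}. For the second, compare also \cite[Appendix~B]{KT18}.

\begin{lemm}\label{transfer}
If $u\in Z$, then $\|u\|_{L^p_tM}\lesssim\|u\|_Z$, and $e^{-it\Delta}u(t)$ converges
in $H$ as $t\to\infty$.
\end{lemm}

\begin{proof}
Let $\|u\|_Z=1$ and $f(t)=e^{-it\Delta}u(t)$. For an increasing sequence $(t_j)$,
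every atom $a$ satisfies $\sum_j\|a(t_{j+1})-a(t_j)\|_{L^2}^2\le4$. Applying this to
atomic decompositions of the functions $P_Nf$ and summing in $N$, we obtain
\[
\sum_j\|f(t_{j+1})-f(t_j)\|_H^2\lesssim1 .
\]
Given $n\ge0$, let $t_0=0$ and let $t_{j+1}$ be the first time after $t_j$ at which
$\|f(t)-f(t_j)\|_H=2^{-n}$. This process stops after $O(4^n)$ steps. Put $f_n=f(t_j)$
on $[t_j,t_{j+1})$, the last interval being unbounded. Then
$\sup_t\|f-f_n\|_H\le2^{-n}$. Each $f_n$ is eventually constant, so $f$ has a limit
at infinity.

With $f_{-1}=0$, the function $f_n-f_{n-1}$ has $O(4^n)$ steps, each of norm
$O(2^{-n})$ in $H$. Using (\ref{free}) on each step gives
$\|e^{it\Delta}(f_n-f_{n-1})\|_{L^p_tM}\lesssim4^{n/p}2^{-n}$. This is summable in
$n$ because $p>2$.
\end{proof}

\begin{lemm}\label{crit}
Let $b:\R_+\to L^2$ be locally absolutely continuous. For every partition,
\[
\|b\|_{U^2}\lesssim\Big(\sum_J\alpha_J^2\Big)^{1/2},\qquad
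\alpha_J:=\inf_J\|b\|_{L^2}+\int_J\|b'\|_{L^2}\,dt .
\]
\end{lemm}

\begin{proof}
Suppose that $A=(\sum_J\alpha_J^2)^{1/2}$ is finite. By repeated bisection, divide
each $J$ into $2^n$ intervals carrying equal shares of $\int_J\|b'\|_{L^2}dt$. On
each of them let $b_n$ be the value of $b$ at the left endpoint. Then $b_n\to b$
uniformly. On $J$ we have $\|b_0\|_{L^2}\le\alpha_J$, and $b_{n+1}-b_n$ has at most
$2^n$ nonzero steps, each of norm at most $2^{-n}\alpha_J$. By (\ref{step}),
$\|b_0\|_{U^2}\le A$ and $\|b_{n+1}-b_n\|_{U^2}\le2^{-n/2}A$. Summation in $n$
completes the proof.
\end{proof}

Finally, we introduce the space in which the iteration takes place.

\begin{defn}
Let $H_-=|\nabla|H$, with the norm $\||\nabla|f\|_{H_-}=\|f\|_H$. Put
\[
X=\{u\in Z\mid Lu\in L^2_tH_-\},\qquad\|u\|_X=\|u\|_Z+\|Lu\|_{L^2_tH_-}.
\]
\end{defn}

The space $X$ is complete, since $L$ is continuous on distributions. Complex
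conjugation preserves the norms of $H$, $H_-$ and $M$. The heat operator
$e^{\sigma\Delta}$ does not increase them, as it is convolution with a probability
measure. Plancherel's theorem and
$\int_0^\infty|\xi|^2e^{-2\sigma|\xi|^2}d\sigma=\frac12$ give the energy estimates
\begin{equation}\label{heat}
\|\nabla e^{\sigma\Delta}f\|_{L^2_\sigma H}\lesssim\|f\|_H,\qquad
\|e^{\sigma\Delta}f\|_{L^2_\sigma H}\lesssim\|f\|_{H_-}.
\end{equation}
Here and below $\nabla$ is the gradient in $x$.

\section{Multilinear estimates}\label{multi}
For $F\in L^2_tH$ we define, as an integral in $H_-$,
\[
\I F(t)=-i\int_0^te^{i(t-t')\Delta}\p_kF(t')\,dt' .
\]
Thus $L\I F=\p_kF$ and $\I F(0)=0$. We first estimate $\I F$ in terms of an arbitrary
extension of $F$ to $\sigma>0$.

\begin{lemm}\label{ext}
Let $\sigma\mapsto G(\cdot,\sigma)$ be bounded and continuous from $\R_+$ to
$L^2_tH$, and let $F=G(\cdot,0)$. Then
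\begin{equation}\label{extest}
\|\I F\|_X\lesssim\|F\|_{L^2_tH}+\|\nabla G\|_{L^2_tL^2_\sigma H}
+\|DG\|_{L^1_tL^2_\sigma H},
\end{equation}
where derivatives are taken in the sense of distributions on $\{t,\sigma>0\}$. If
the right-hand side is finite, then $\I F\in X$.
\end{lemm}

\begin{proof}
Assume that the right-hand side is finite. Fix $N$ and put
\[
K=e^{(\sigma-it)\Delta}\p_kP_N,\qquad
b(t)=\int_0^\infty KG\,d\sigma,\qquad\rho(t)=\int_0^\infty K\,DG\,d\sigma .
\]
We have $\|Kg\|_{L^2}\le2Ne^{-\sigma N^2/4}\|P_Ng\|_{L^2}$, and the $L^2_\sigma$ norm
of $Ne^{-\sigma N^2/4}$ is independent of $N$. The Cauchy--Schwarz inequality in
$\sigma$ therefore gives
\begin{equation}\label{brho}
N\|b\|_{L^2_tL^2_x}\lesssim\|P_N\nabla G\|_{L^2_tL^2_{\sigma,x}},\qquad
\|\rho\|_{L^1_tL^2_x}\lesssim\|P_NDG\|_{L^1_tL^2_{\sigma,x}}.
\end{equation}

Since $D(\sigma-it)=0$, we have $(\p_\sigma-i\p_t)(KG)=K\,DG$. Integration in
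$\sigma$ yields
\begin{equation}\label{normal}
-e^{-it\Delta}\p_kP_NF-ib'=\rho
\end{equation}
in the sense of distributions. In detail, for $\eta\in C_0^\infty((0,\infty))$ the
$L^2$-valued function $\gamma(\sigma)=\int\eta(t)KG\,dt$ is continuous on $\R_+$,
vanishes at infinity, and has the integrable derivative
$\int(\eta K\,DG-i\eta'KG)\,dt$. The equality $-\gamma(0)=\int_0^\infty\gamma'd\sigma$
is (\ref{normal}) tested against $\eta$.

By (\ref{normal}), $b$ has a locally absolutely continuous representative, and
\[
e^{-it\Delta}P_N\I F(t)=b(0)-b(t)+i\int_0^t\rho(t')\,dt' .
\]
Lemma~\ref{crit} with the single interval $\R_+$ bounds the $U^2$ norm of the last
term by a multiple of $\|\rho\|_{L^1_tL^2_x}$. For $b$ we use the partition into
intervals $J$ of length $N^{-2}$. By (\ref{normal}) and the Cauchy--Schwarz
inequality in $t$,
\[
\alpha_J\lesssim N\|b\|_{L^2(J;L^2)}+\|P_NF\|_{L^2(J;L^2)}+\|\rho\|_{L^1(J;L^2)} .
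\]
We take the $\ell^2$ norm in $J$, and use $\|b(0)\|_{L^2}\le\|b\|_{U^2}$ and
(\ref{brho}). This gives
\[
\|e^{-it\Delta}P_N\I F\|_{U^2}\lesssim\|P_NF\|_{L^2_tL^2_x}
+\|P_N\nabla G\|_{L^2_tL^2_{\sigma,x}}+\|P_NDG\|_{L^1_tL^2_{\sigma,x}}.
\]
Now take the $\ell^2$ norm in $N$ with the weight $N^s$, and in case (ii) also with
the weight $1$. With Minkowski's inequality for the last term, this bounds
$\|\I F\|_Z$ as claimed. It also shows that the series $\sum_NP_N\I F$ of continuous
functions converges uniformly in $H$, so $\I F\in C(\R_+;H)$. Finally,
$\|L\I F\|_{L^2_tH_-}=\|\p_kF\|_{L^2_tH_-}\le\|F\|_{L^2_tH}$.
\end{proof}

\begin{prop}\label{key}
There is $C>0$ such that, for $u_1,\dots,u_m$ in $Z$ and in $X$ respectively,
\begin{align}
\|\overline{u_1}\cdots\overline{u_m}\|_{L^2_tH}&\le C\prod_{j=1}^m\|u_j\|_Z,
\label{keyZ}\\
\|\I(\overline{u_1}\cdots\overline{u_m})\|_X&\le C\prod_{j=1}^m\|u_j\|_X.\label{keyX}
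\end{align}
\end{prop}

\begin{proof}
Put
\[
w_j(t,\sigma)=e^{\sigma\Delta}\overline{u_j(t)},\qquad G=w_1\cdots w_m,\qquad
\mu_j(t)=\prod_{l\ne j}\|u_l(t)\|_M .
\]
Since $p=2(m-1)$, Lemma~\ref{transfer} and H\"older's inequality give
\begin{equation}\label{mu}
\|\mu_j\|_{L^2_t}\lesssim\prod_{l\ne j}\|u_l\|_Z .
\end{equation}
Applying (\ref{prod}) $m-1$ times, we have for almost every $t$ and all $\sigma\ge0$
\begin{equation}\label{mult}
\Big\|f\prod_{l\ne j}w_l(t,\sigma)\Big\|_H\lesssim\mu_j(t)\|f\|_H .
\end{equation}
In particular $\sup_\sigma\|G(t,\sigma)\|_H\lesssim\mu_1(t)\|u_1\|_Z$, which proves
(\ref{keyZ}). Each $w_j$ is continuous in $\sigma$ with values in $H$. By
(\ref{mult}) and telescoping, so is $G$ for almost every $t$. Dominated convergence
then shows that $\sigma\mapsto G(\cdot,\sigma)$ is bounded and continuous in
$L^2_tH$.

Now let $u_j\in X$. For $\sigma>0$ the heat operator maps $H$ and $H_-$ into smooth
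bounded functions. By (\ref{CR}), $w_j$ is therefore locally bounded on
$\{t,\sigma>0\}$, with locally square integrable first derivatives in
$(t,\sigma,x)$. So the Leibniz rule applies, and
\[
\nabla G=\sum_j\big(\nabla e^{\sigma\Delta}\overline{u_j}\big)\prod_{l\ne j}w_l,\qquad
DG=\sum_j\big(e^{\sigma\Delta}\overline{Lu_j}\big)\prod_{l\ne j}w_l .
\]
From (\ref{mult}), (\ref{heat}) and H\"older's inequality in $t$ we get
\begin{align*}
\|\nabla G\|_{L^2_tL^2_\sigma H}&\lesssim\sum_j\|\mu_j\|_{L^2_t}\|u_j\|_{L^\infty_tH},\\
\|DG\|_{L^1_tL^2_\sigma H}&\lesssim\sum_j\|\mu_j\|_{L^2_t}\|Lu_j\|_{L^2_tH_-}.
\end{align*}
In view of (\ref{trivial}) and (\ref{mu}), Lemma~\ref{ext} gives (\ref{keyX}).
\end{proof}

\section{Proof of well-posedness and scattering}\label{proof}
If $u\in Z$, then $\overline u^m\in L^2_tH$ by (\ref{keyZ}), so (\ref{eq}) is
meaningful in the sense of distributions. Applying $e^{-it\Delta}P_N$ and integrating
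in $t$, we see that it is equivalent to
\[
u=\Phi_{u_0}(u):=e^{it\Delta}u_0+\I(\overline u^m).
\]

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $C$ be the constant in Proposition~\ref{key}, and let $r>0$ satisfy
$mC(3r)^{m-1}\le1/2$. In particular $C(3r)^m\le r$. Let $u_0,v_0\in B_r(H)$ and
$u,v\in B_{3r}(X)$. By (\ref{trivial}) we have $\|e^{it\Delta}u_0\|_X=\|u_0\|_H$.
Hence (\ref{keyX}) gives
\begin{align}
\|\Phi_{u_0}(u)\|_X&\le r+C(3r)^m\le2r,\notag\\
\|\Phi_{u_0}(u)-\Phi_{v_0}(v)\|_X&\le\|u_0-v_0\|_H+\tfrac12\|u-v\|_X.\label{contr}
\end{align}
Thus $\Phi_{u_0}$ has a unique fixed point $u$ in $B_{3r}(X)$, and
$\|u\|_Z\le\|u\|_X\le2r$. If $v$ is the fixed point for the datum $v_0$, then
(\ref{contr}) yields
\[
\|u-v\|_Z\le\|u-v\|_X\le2\|u_0-v_0\|_H .
\]

It remains to prove uniqueness in $B_{2r}(Z)$. Let $\tilde u\in B_{2r}(Z)$ be any
solution with datum $u_0$. The equation and (\ref{keyZ}) give
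$\|L\tilde u\|_{L^2_tH_-}\le C(2r)^m\le r$. So $\tilde u$ is a fixed point of
$\Phi_{u_0}$ in $B_{3r}(X)$, and $\tilde u=u$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{scat}]
By Lemma~\ref{transfer}, the limit $u_+=\lim_{t\to\infty}e^{-it\Delta}u(t)$ exists in
$H$. Since $e^{it\Delta}$ is an isometry of $H$, this is the assertion for
$t\to\infty$. The case $t\to-\infty$ follows from Remark~\ref{reverse}.
\end{proof}

\end{document}
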